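\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ek}{\mathbb{E}_k}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\A}{\mathfrak{A}}

\begin{document}

\title{Every Statistical Future of Dynamical Orbits\\ Carries Full Entropy under Shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

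\begin{abstract}
The natural and Banach densities of visiting times, together with recurrence, divide orbits into 56 classes. Dong, Hou, Lin and Tian showed that 50 of them occur, and that 35 have full topological entropy in transitive expanding or hyperbolic systems. We prove that all 56 have full entropy in every system with shadowing and positive entropy. For each class we determine which finite numbers of ergodic measures the $\omega$-limit set can carry, both for quasi-regular and for irregular points, and every possible combination has full entropy. For transitive systems we also obtain the multifractal analysis of each class.

Shadowing can be replaced by specification for expansive homeomorphisms, but not in general. We construct a homeomorphism with specification and finite entropy in which only the almost periodic points have nonempty syndetic center.
\end{abstract}

\tableofcontents

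\section{Introduction}

Throughout, a dynamical system $(X,f)$ is a continuous self-map $f$ of a compact metric space $(X,d)$. Dong and Tian \cite{DT} sorted orbits by the places that they visit with positive density, and asked which of the resulting classes occur and how large they are. Their work was continued in \cite{JT,DHLT}. We answer both questions for all the classes, measuring size by Bowen's topological entropy $\htop(\cdot)$.

\subsection{Statistical $\omega$-limit sets}

Let $B_*$, $\underline d$, $\overline d$, $B^*$ denote the lower Banach, lower, upper and upper Banach density of a set of nonnegative integers. If $\xi$ is one of these, $\omega_\xi(x)$ is the set of $y\in X$ such that $\{n\ge0: f^nx\in V\}$ has positive $\xi$-density for every neighborhood $V$ of $y$. The set $\omega_{B_*}(x)$ is the \emph{syndetic center} of $x$. With $\omega_f(x)$ the usual $\omega$-limit set, there are six inclusions
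\begin{equation}\label{eq-chain}
\emptyset\subseteq\omega_{B_*}(x)\subseteq\omega_{\underline d}(x)\subseteq\omega_{\overline d}(x)\subseteq\omega_{B^*}(x)\subseteq\omega_f(x)\subseteq\overline{\orb(x,f)}.
\end{equation}

\begin{Def}[\cite{DHLT}]
For $\alpha=\alpha_1\cdots\alpha_6\in\{0,1\}^6$, the class $\Cl(\alpha)$ consists of the points $x$ for which the $j$-th inclusion in \eqref{eq-chain} is an equality when $\alpha_j=1$ and is strict when $\alpha_j=0$. Since $\omega_{\overline d}(x)$ is never empty, we discard the words that begin with $111$. The remaining 56 words form the set $\A$.
\end{Def}

Thus $\alpha_6=1$ means that $x$ is recurrent, and $\Cl(011111)$ is the set $AP(f)$ of almost periodic points. The 32 words with $\alpha_1=0$ are the sixteen cases of \cite{DT}, each in a recurrent and a nonrecurrent form.

Let $\Ek$ be the set of $x$ such that $\omega_f(x)$ carries exactly $k$ ergodic measures. Let $QR$ be the set of \emph{quasi-regular} points, whose empirical measures converge, and let $IR=X\setminus QR$.

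The main theorem of \cite{DT} concerns transitive systems that are topologically expanding or hyperbolic, that is, infinite, (positively) expansive and with shadowing. It states that $\Cl(\alpha)\cap\Ek\cap QR$ has full entropy for all $k\ge1$ and $\alpha=011111$, $011110$, $011100$. For the same systems, Dong, Hou, Lin and Tian \cite{DHLT} proved full entropy for 35 classes. These are $AP(f)$, the 28 nonrecurrent classes, and six recurrent classes studied earlier in \cite{HTW}. They also showed that 50 classes are nonempty in some system, and left open whether
\[
011011,\quad 010111,\quad 010011,\quad 001011,\quad 000111,\quad 000011
\]
occur in any system at all.

Put $\kappa(\alpha)=4-\alpha_2-\alpha_3-\alpha_4$ and define the thresholds
\begin{align*}
k_{QR}(\alpha)&=\begin{cases}\kappa(\alpha)&\text{if }\alpha_1=0,\ \alpha_3=1,\\ 2+\alpha_5&\text{if }\alpha_1=1,\ \alpha_3=1,\\ \infty&\text{if }\alpha_3=0,\end{cases}\\
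k_{IR}(\alpha)&=\begin{cases}\kappa(\alpha)+\alpha_2\alpha_3&\text{if }\alpha_1=0,\\ 3-\alpha_4(1-\alpha_5)&\text{if }\alpha_1=1.\end{cases}
\end{align*}

\begin{maintheorem}\label{thm-A}
Let $\alpha\in\A$, let $Z\in\{QR,IR\}$, and let $k$ be a positive integer.
\begin{description}
\item[(I)] If $k<k_Z(\alpha)$, then $\Cl(\alpha)\cap\Ek\cap Z$ is empty in every dynamical system.
\item[(II)] If $k\ge k_Z(\alpha)$, $(X,f)$ has the shadowing property and $\htop(f)>0$, then
\[
\htop(\Cl(\alpha)\cap\Ek\cap Z)=\htop(f).
\]
\end{description}
In particular, all 56 classes are nonempty and have full entropy in every system with shadowing and positive entropy.
\end{maintheorem}

Neither expansiveness nor transitivity is assumed, and the entropy may be infinite.

\begin{Rem}
Theorem \ref{thm-A} answers the questions of \cite{DHLT} on the existence and the entropy of the individual classes. The word $011101$ is the recurrent form of Case (2) of \cite{DT}, whose entropy was left open there. The words ending in $01$ describe the points that are recurrent but not Banach recurrent, whose entropy was left open by Jiang and Tian \cite{JT}.
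\end{Rem}

\subsection{Combination with Multifractal Analysis}

Let $\varphi:X\to\mathbb R$ be continuous. We write $I_\varphi(f)$ for the set where the Birkhoff averages of $\varphi$ diverge, and $R_\varphi(a)$ for the set where they converge to $a$. With $M(f,X)$ the space of invariant probability measures, put
\[
L_\varphi=\Big\{\int\varphi\,d\mu:\mu\in M(f,X)\Big\},\qquad
t_a=\sup\Big\{h_\mu:\mu\in M(f,X),\ \int\varphi\,d\mu=a\Big\}.
\]

\begin{maintheorem}\label{thm-B}
Suppose that $(X,f)$ is transitive, has the shadowing property and has positive entropy. Let $U\subseteq X$ be nonempty and open, and let $\alpha\in\A$ and $Z\in\{QR,IR\}$.
\begin{description}
\item[(I)] If $k\ge k_Z(\alpha)$, then $\htop(\Cl(\alpha)\cap\Ek\cap Z\cap U)=\htop(f)$.
\item[(II)] If $k\ge k_{IR}(\alpha)$ and $\Int L_\varphi\ne\emptyset$, then
\[\htop(\Cl(\alpha)\cap\Ek\cap I_\varphi(f)\cap U)=\htop(f).\]
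\item[(III)] If $k\ge k_Z(\alpha)$ and $a\in\Int L_\varphi$, then
\[\htop(\Cl(\alpha)\cap\Ek\cap Z\cap R_\varphi(a)\cap U)=t_a>0.\]
\end{description}
\end{maintheorem}

\begin{Rem}
The ranges of $k$ are optimal by Theorem \ref{thm-A}(I). The endpoints of $L_\varphi$ have to be excluded. Indeed, if $\varphi$ is the distance to a strictly ergodic subshift of positive entropy in a full shift, then $t_0>0$ while $R_\varphi(0)\cap IR=\emptyset$.
\end{Rem}

\begin{Rem}
For $\alpha=011111$, Theorem \ref{thm-B} answers the question of \cite{DT} on almost periodic points in irregular sets and level sets. Part (III) also supplies the values $k=1$ and $k=2$ that are missing from the conditional variational principle of \cite{DT}. One instance is already known: for transitive expanding or hyperbolic systems, (III) with $\alpha=011111$, $k=1$ and $U=X$ follows from the work of Hou, Lin, Tian, Yuan and Zhao \cite{HLTYZ}. The sets $I_\varphi(f)$ and $R_\varphi(a)$ themselves were studied under shadowing in \cite{FKOT}.
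\end{Rem}

\subsection{Specification in Place of Shadowing}

The almost periodic points \cite{DT} and the nonrecurrent points \cite{DHLT} have full entropy under either shadowing or almost specification. One might therefore expect Theorem \ref{thm-A}(II) to hold under either hypothesis. It fails even under the stronger specification property, unless expansiveness is added.

\begin{maintheorem}\label{thm-C}\mbox{}
\begin{description}
\item[(I)] The conclusion of Theorem \ref{thm-A}(II) holds for every expansive homeomorphism with specification and positive entropy.
\item[(II)] There is a homeomorphism $f$ of a zero-dimensional compact metric space, with specification and $0<\htop(f)<\infty$, such that $\omega_f(x)$ contains infinitely many minimal sets for every $x\notin AP(f)$. For this system, 31 of the 32 classes with nonempty syndetic center are empty.
\end{description}
\end{maintheorem}

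The class that survives in (II) is $AP(f)$, which is nonempty in every system.

\subsection{Examples}

Theorems \ref{thm-A} and \ref{thm-B} apply to infinite transitive subshifts of finite type, to transitive expanding maps and to nontrivial basic sets of Axiom A diffeomorphisms. A $C^0$ generic homeomorphism of a closed smooth manifold of dimension at least two has shadowing \cite{PP} and infinite entropy \cite{Yano}. Each of its 56 classes therefore has infinite entropy.

Whether a point lies in $\Cl(\alpha)\cap\Ek\cap Z$ depends only on its orbit closure. So Theorem \ref{thm-A}(II) extends to any system whose entropy is approximated by subsystems with shadowing. By Katok's horseshoe theorem \cite[Supplement]{KH}, this includes all $C^{1+\beta}$ surface diffeomorphisms of positive entropy.

\subsection{Organization of the paper}

Section \ref{sec-pre} collects the tools. Section \ref{sec-sat} proves the central result, Proposition \ref{prop-main}, which prescribes the ergodic measures on $\omega_f(x)$, the inclusions between their supports and the limit measures of $x$. The main theorems are proved in Section \ref{sec-proof}. The appendix builds the graph from which the construction starts.

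Every initial segment of a recurrent orbit reappears in its $\omega$-limit set. For this reason we do not fix that set in advance, but build it together with the point. Several ingredients come from earlier work. Nested block constructions are used in \cite{Gri,DT}, and the device of keeping measures on both sides of a prescribed integral appears in \cite{HLTYZ}. Shadowing at successively finer scales is used in \cite{LO}, and its description by finite graphs is in the spirit of \cite{GM}. The way of running through a continuum of measures follows \cite{PS07}.

\section{Preliminaries}\label{sec-pre}

We normalize the metric so that $\diam X\le1$. Two sequences of points of the same length are \emph{$\eps$-close} if their distance is at most $\eps$ at every position, and \emph{$\eps$-separated} otherwise.

\subsection{Invariant Measures}

We metrize the weak$^*$ topology by
\[
\rho(\mu,\nu)=\sup\Big\{\int\psi\,d\mu-\int\psi\,d\nu:\ \psi\text{ is $1$-Lipschitz}\Big\}.
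\]
The empirical measure of a finite sequence moves by at most $\eps$ if each entry is moved by at most $\eps$, or if a fraction at most $\eps$ of the entries is deleted. We write $\E_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$. The set of limit points of $(\E_n(x))$ is $V_f(x)$, and the support of $\mu$ is $S_\mu$.

\begin{Lem}[\cite{DHLT}; see also \cite{DT}]\label{lem-omega}
For every $x\in X$,
\begin{align*}
\omega_{\underline d}(x)&=\bigcap_{\mu\in V_f(x)}S_\mu, & \omega_{\overline d}(x)&=\overline{\bigcup_{\mu\in V_f(x)}S_\mu},\\
\omega_{B_*}(x)&=\bigcap_{\mu\in M_{erg}(f,\omega_f(x))}S_\mu, & \omega_{B^*}(x)&=\overline{\bigcup_{\mu\in M_{erg}(f,\omega_f(x))}S_\mu}.
\end{align*}
\end{Lem}

\subsection{Topological Entropy and Metric Entropy}

Let $B_n(y,\eps)$ denote a Bowen ball. By the definition of Bowen entropy, $\htop(Y)\ge h$ holds as soon as there are $\eps>0$ and $n_0$ such that $\sum_je^{-hn_j}\ge1$ for every countable cover of $Y$ by balls $B_{n_j}(y_j,\eps)$ with $n_j\ge n_0$. We use the variational principle, the affinity of metric entropy and its ergodic decomposition \cite{Wal}, and the following two results.

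\begin{Lem}[\cite{Bow}]\label{lem-Bowen}
The set of $x$ such that $h_\mu\le t$ for some $\mu\in V_f(x)$ has entropy at most $t$.
\end{Lem}

\begin{Lem}[{\cite[Proposition 2.1]{PS05}}]\label{lem-PS}
Let $\lambda$ be ergodic and $b<h_\lambda$. There is $s>0$ such that, for every neighborhood $F$ of $\lambda$ and all large $n$, the set $\{z:\E_n(z)\in F\}$ contains an $(n,s)$-separated subset with at least $e^{bn}$ points.
\end{Lem}

\subsection{Tracing Properties and Graphs}

A \emph{$\delta$-chain} is a sequence $(z_t)$ with $d(fz_t,z_{t+1})<\delta$ for all $t$. The system has the \emph{shadowing property} if for every $\eps>0$ there is $\delta>0$ such that every $\delta$-chain $(z_t)_{t\ge0}$ is $\eps$-close to an orbit. Subshifts of finite type have this property. A nonempty closed invariant set $C$ is \emph{internally chain transitive} if, for every $\delta>0$, any two of its points are joined by a $\delta$-chain in $C$ of positive length. This holds for every $\omega$-limit set \cite{HSZ}, hence for the support of every ergodic measure. It also holds for $X$ when $f$ is transitive.

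A homeomorphism has \emph{specification} if for every $\eps>0$ there is a \emph{gap} $M$ with the following property. For finitely many points $x_j$ and integer intervals $[a_j,b_j]$ with $a_{j+1}-b_j\ge M$, some $x$ satisfies $d(f^tx,f^tx_j)<\eps$ for all $j$ and all $t\in[a_j,b_j]$.

\begin{Def}
A \emph{$\delta$-graph} is a finite directed graph whose vertices $v$ carry labels $\ell(v)\in X$, not necessarily distinct, such that $d(f\ell(v),\ell(v'))<\delta$ for every arrow $v\to v'$. A path $w=(w_0,\dots,w_l)$ has length $l$ and empirical measure $\frac1l\sum_{t<l}\delta_{\ell(w_t)}$. It is a \emph{loop} if $w_0=w_l$. Paths are called close or separated when their label sequences are.
\end{Def}

Strongly connected graphs are assumed to contain an arrow. Let $p:G'\to G$ be a graph homomorphism and $H\subseteq G$ a strongly connected subgraph. A \emph{cover} of $H$ is a strongly connected subgraph $H'\subseteq G'$ such that $p(H')\subseteq H$ and every finite path in $H$ lifts to $H'$. Shadowing enters our construction only through the next lemma.

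\begin{Lem}\label{lem-lift}
Suppose that every infinite $\delta$-chain is $\eps/2$-close to an orbit. For every $\delta$-graph $G$ and every $\delta'>0$ there are a $\delta'$-graph $G'$ and a homomorphism $p:G'\to G$, with $d(\ell(v),\ell(pv))\le\eps$ for all $v$, such that the following hold for every strongly connected $H\subseteq G$.
\begin{description}
\item[(1)] Every finite path of $G$ that ends in $H$ has a lift which can be continued, by a path projecting into $H$, until it reaches a cover of $H$. In particular, $H$ has a cover.
\item[(2)] Every cover of $H$ contains a cover of each strongly connected subgraph of $H$.
\end{description}
\end{Lem}

\begin{proof}
Choose $0<\beta<\min\{\eps,\delta'\}/2$ such that $d(y,z)\le\beta$ implies $d(fy,fz)<\delta'/2$. Let $F\subseteq X$ be finite and $\beta$-dense. The vertices of $G'$ are the pairs $(v,z)$ with $v\in G$, $z\in F$ and $d(\ell(v),z)\le\eps$. Such a pair has label $z$ and projects to $v$. We draw $(v,z)\to(v',z')$ when $v\to v'$ and $d(fz,z')<\delta'$. Every infinite path of $G$ lifts to $G'$: shadow its labels by an orbit, and approximate this orbit by points of $F$.

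Call an infinite path in $H$ \emph{universal} if it contains every finite path of $H$ infinitely often. A universal path starts at each vertex of $H$. The arrows used infinitely often by any lift of it form a cover of $H$. For (1), continue the given path by a universal one and lift the result. For (2), take a universal path of the subgraph. It lifts to the given cover by K\"onig's lemma.
\end{proof}

\section{Saturated Sets with Prescribed Supports}\label{sec-sat}

Fix $k\ge1$ and put $I=\{0,1,\dots,k\}$. Let $\Delta$ be the simplex of probability vectors $q=(q_1,\dots,q_k)$. A \emph{tree preorder} is a reflexive transitive relation $\preceq$ on $I$ such that $i\preceq0$ for all $i$, and any two indices with a common lower bound are comparable. Distinct indices may be equivalent.

\begin{Prop}\label{prop-main}
Let $(X,f)$ have the shadowing property, let $C\subseteq X$ be internally chain transitive, and let $U$ be an open set meeting $C$. Let $h>0$, and let $\nu_i^\pm$, $1\le i\le k$, be invariant measures on $C$ of entropy greater than $h$. Let $\varphi$ be continuous and $a_1,\dots,a_k\in\mathbb R$. Assume either that
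\[
\int\varphi\,d\nu_i^-<a_i<\int\varphi\,d\nu_i^+\qquad(1\le i\le k),
\]
or that $\varphi\equiv0$ and all $a_i=0$ (the trivial case). Fix a tree preorder $\preceq$ and a nonempty compact connected set $K\subseteq\Delta$. Consider the points $x\in U$ with the following properties.
\begin{description}
\item[(P1)] $\omega_f(x)$ carries exactly $k$ ergodic measures $\mu_1,\dots,\mu_k$, and $\int\varphi\,d\mu_i=a_i$.
\item[(P2)] $V_f(x)=\{\mu_q:q\in K\}$, where $\mu_q=\sum_iq_i\mu_i$.
\item[(P3)] Put $\Lambda_0=\omega_f(x)$ and $\Lambda_i=S_{\mu_i}$ for $i\ge1$. Then $\Lambda_i\subseteq\Lambda_j$ if $i\preceq j$, and $\Lambda_i\cap\Lambda_j=\emptyset$ if $i,j$ are incomparable. Moreover, $\Lambda_i\not\subseteq\bigcup_{j:\,i\not\preceq j}\Lambda_j$ for every $i\in I$.
\end{description}
The recurrent points among them form a set of entropy at least $h$, and so do the nonrecurrent ones.
\end{Prop}

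The measures $\mu_i$ are allowed to depend on $x$. The proof starts from the following lemma, which is proved in the appendix.

\begin{Lem}\label{lem-rose}
Let $C$ be internally chain transitive, $x_0\in C$, $\varphi$ continuous and $h,\gamma>0$. Let $\nu_1,\dots,\nu_r$ be invariant measures on $C$, not necessarily distinct, of entropy greater than $h$. Then there is $\eps^*>0$ with the following property. For every $\delta>0$ there is a $\delta$-graph made of cycles of a common length $L\ge2$, called petals, which meet only in a vertex $o$ with label $x_0$, such that:
\begin{description}
\item[(a)] the petals are divided into families $A_1,\dots,A_r$ with $|A_j|>e^{hL}$, all petals of $A_j$ have the same empirical measure $m_j$, and $|\int\varphi\,dm_j-\int\varphi\,d\nu_j|<\gamma$;
\item[(b)] distinct petals are $\eps^*$-separated;
\item[(c)] two $\eps^*$-close infinite paths visit $o$ at the same times.
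\end{description}
\end{Lem}

\subsection{The Construction}

We treat the recurrent and the nonrecurrent version together.

\paragraph{Constants.}
Fix $x_0\in C\cap U$. Choose $\gamma_0>0$ with $\pm(\int\varphi\,d\nu_i^\pm-a_i)\ge2\gamma_0$ for all $i$. In the trivial case put $\gamma_0=0$ instead. Let $\gamma_n=10^{-n}\gamma_0$. Apply Lemma \ref{lem-rose} to the $2k$ measures $\nu_i^\pm$ and one more copy of $\nu_1^+$, with $\gamma=\gamma_0$ (with $\gamma=1$ in the trivial case). This gives $\eps^*$.

Choose $\eps_n>0$ such that $\eps_0\le\min\{1/8,\eps^*/6\}$, the closed $2\eps_0$-ball about $x_0$ lies in $U$, $\eps_{n+1}\le\eps_n/2$, and
\begin{equation}\label{eq-var}
d(y,z)\le\eps_n\ \Longrightarrow\ |\varphi(y)-\varphi(z)|\le\gamma_{n+1}/2.
\end{equation}
Choose $0<\delta_n\le\eps_n$ such that infinite $\delta_n$-chains are $\eps_n/2$-close to orbits.

Since $K$ is compact and connected, it is the set of limit points of a sequence $q^0,q^1,\dots$ in $K$ with $|q^{j+1}-q^j|\to0$. Put $\tau(t)=q^j$ for $2^j\le t<2^{j+1}$. For every $\theta\in(0,1)$,
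\begin{equation}\label{eq-slow}
\sup_{\theta t\le s\le t}|\tau(s)-\tau(t)|\longrightarrow0\qquad(t\to\infty).
\end{equation}

\paragraph{The data of stage $n$.}
We shall build graphs $G_n$ and homomorphisms $p_n:G_{n+1}\to G_n$. Compositions of these are called projections. Stage $n$ consists of the following objects.
\begin{description}
\item[(S1)] A $\delta_n$-graph $G_n$ in which every vertex has an outgoing arrow, and strongly connected subgraphs $H_n^i$, $i\in I$, with $H_n^i\subseteq H_n^j$ for $i\preceq j$. In the recurrent version, $G_n=H_n^0$.
\item[(S2)] For $1\le i\le k$, a vertex $v_n^i$ projecting to $o\in G_0$, and two sets $W_n^{i,\pm}$ of loops at $v_n^i$ in $H_n^i$. All these loops have one length $L_n$, and $|W_n^{i,\pm}|>e^{hL_n}$. The loops in one set $W_n^{i,\pm}$ have distinct projections to $G_0$ and a common empirical measure $m_n^{i,\pm}$, which satisfies
\[
\pm\Big(\int\varphi\,dm_n^{i,\pm}-a_i\Big)\ge\gamma_n.
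\]
\item[(S3)] For $1\le i\le k$, a path $c_n^i$ in $H_n^0$ from $v_n^i$ to $v_n^{i+1}$, where $v_n^{k+1}=v_n^1$.
\item[(S4)] A path $P_n$ in $G_n$, of length $T_n\ge1$, that ends at $v_n^1$.
\end{description}

For $q\in\Delta$, a \emph{$q$-round} of stage $n$ is a loop at $v_n^1$ formed as follows. For $i=1,\dots,k$ in turn, run through $\lceil N_nq_i\rceil$ arbitrary members of $W_n^{i,+}$, called \emph{free loops}, and then through $c_n^i$. Let $q_i'$ be the fraction of the round occupied by the free loops from $W_n^{i,+}$. We fix $N_n$ so large that
\begin{equation}\label{eq-round}
\textstyle\sum_i|q_i'-q_i|\le\eps_n\qquad\text{for all }q\in\Delta,
\end{equation}
and let $R_n$ be the maximal length of a round. Both numbers depend only on $n$, $L_n$ and the lengths of the $c_n^i$.

\paragraph{Stage $0$.}
Take the graph of Lemma \ref{lem-rose} for $\delta_0$. Let $W_0^{i,\pm}$ be the family belonging to $\nu_i^\pm$, and give its petals the \emph{color} $i$. From the last family keep one petal and give it the color $0$. In the nonrecurrent version keep a second one and give it the color $*$. Delete the rest of that family. This is $G_0$.

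Let $H_0^i$ be the union of the petals with a color $j\in I$, $j\preceq i$. Put $v_0^i=o$, and let the $c_0^i$ have length zero. The path $P_0$ is the petal of color $0$ in the recurrent version, and the petal of color $*$ in the nonrecurrent version.

\medskip
Given stage $n$, let $p:G'\to G_n$ come from Lemma \ref{lem-lift} with $\eps=\eps_n$ and $\delta'=\delta_{n+1}$. We do not yet know which cover of $H_n^0$ the orbit will enter. So we perform Steps 1 and 2 for \emph{each} of the finitely many covers $H'\subseteq G'$ of $H_n^0$.

\paragraph{Step 1: new loops.}
Choose covers $H'_i$ of $H_n^i$ with $H'_0=H'$ and $H'_i\subseteq H'_j$ for $i\preceq j$. This is done from the top down by Lemma \ref{lem-lift}(2), since the indices above a given one are pairwise comparable. For $i\ge1$ choose $u^i\in H'_i$ above $v_n^i$.

Fix $i\ge1$. Choose rational $\lambda^\pm\in(0,1)$ such that the measures $\overline m^\pm=\lambda^\pm m_n^{i,+}+(1-\lambda^\pm)m_n^{i,-}$ satisfy
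\begin{equation}\label{eq-margin}
2\gamma_{n+1}\le\pm\Big(\int\varphi\,d\overline m^\pm-a_i\Big)\le3\gamma_{n+1}.
\end{equation}
In the trivial case take $\lambda^\pm=1/2$. Otherwise $|\lambda^+-\lambda^-|\le6\gamma_{n+1}/(2\gamma_n)$. So $|\lambda^+-\lambda^-|\le1/2$ in both cases.

Fix a sign and a large $N$ with $\lambda^\pm N\in\Z$. Consider all concatenations of $\lambda^\pm N$ loops from $W_n^{i,+}$ followed by $(1-\lambda^\pm)N$ loops from $W_n^{i,-}$. They have distinct projections to $G_0$. Their number is at least $e^{h'NL_n}$, where $h'>h$ does not depend on $N$.

Lift each of them to $H'_i$. Close the lift to a loop at $u^i$ by adding two paths in $H'_i$: one from $u^i$ to its first vertex, and one from its last vertex to $u^i$ that visits every vertex of $H'_i$. We let the added paths depend only on these two end vertices, so their lengths are bounded independently of $N$.

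Sort the lifts by their two end vertices and by the number of their visits to each vertex. The number of classes is bounded by a polynomial in $N$. Let $W_{n+1}^{i,\pm}$ consist of the loops that come from a largest class. They have a common length $l$, a common empirical measure $m_{n+1}^{i,\pm}$ and distinct projections to $G_0$. For large $N$ there are more than $e^{hl}$ of them, the added paths occupy a fraction at most $\eps_n$ of each, and
\begin{equation}\label{eq-near}
\rho(m_{n+1}^{i,\pm},\overline m^\pm)\le2\eps_n.
\end{equation}
By \eqref{eq-var} and \eqref{eq-margin}, the inequality in (S2) also holds for $n+1$ when $N$ is large.

Replacing a set of loops by the set of all $r$-fold concatenations of its members preserves these properties. In this way we give all $2k$ sets the same length $L_{n+1}$.

\paragraph{Step 2: links.}
For every $i\in I$ and all $j,j'\in\{1,\dots,k\}$ with $j,j'\preceq i$, take a path in $H'_i$ from $u^j$ to $u^{j'}$ that visits every vertex of $H'_i$. Append one or more copies of a loop from $W_{n+1}^{j',+}$, until the empirical measure is within $\eps_n$ of $m_{n+1}^{j',+}$. The result is a path in $H'_i$, called a \emph{link of color $i$}. The loops of $W_{n+1}^{i,\pm}$ also receive the color $i$. Links of color $0$ serve as the paths $c_{n+1}^j$. This determines $N_{n+1}$ and $R_{n+1}$ for the cover $H'$.

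\paragraph{Step 3: extending the orbit.}
Let $D\ge|G'|(|G'|+1)$ be an upper bound for the values of $R_{n+1}$ over all covers. Here $|G'|$ is the number of vertices. Extend $P_n$ by rounds of stage $n$, where the round that begins at time $t$ is a $\tau(t)$-round. Stop as soon as the length $T$ of the resulting path $Q$ satisfies
\begin{equation}\label{eq-long}
T_n+2D\le\eps_{n+1}T.
\end{equation}

In the recurrent version, $Q$ lies in $H_n^0$. We pick any cover $H'$ and lift $Q$ into it. In the nonrecurrent version, we take the lift and the cover $H'$ provided by Lemma \ref{lem-lift}(1).

In both versions, continue the lift by a path of length at most $D$ that projects into $H_n^0$, visits every vertex of $H'$ and ends at $u^1$. Call the whole path $P'$. In the recurrent version we keep the continuation inside $H'$, and we also fix a path $P''$ in $H'$, of length at most $D$, from $u^1$ to the first vertex of $P'$.

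\paragraph{Step 4: the new graph.}
From now on we use only the loops and links of the selected cover. Take $k$ distinct vertices $v_{n+1}^i$, regarded as copies of the $u^i$. For each loop and each link, attach a copy of it between the corresponding vertices $v_{n+1}^j$, with new interior vertices. In the recurrent version, attach in the same way a copy of $P''P'$ as a loop at $v_{n+1}^1$, with color $0$. We call these colored copies \emph{strands}. In the nonrecurrent version, attach instead an uncolored copy of $P'$ that ends at $v_{n+1}^1$ and otherwise consists of new vertices.

This is $G_{n+1}$. Each vertex inherits its label and its image under $p_n$ from the vertex of $G'$ that it copies. Let $P_{n+1}$ be the copy of $P'$, and let $H_{n+1}^i$ be the union of the strands of color $\preceq i$. These strands have their ends at vertices $v_{n+1}^j$ with $j\preceq i$, and any two such vertices are joined by a link of color $i$. So $H_{n+1}^i$ is strongly connected, and (S1)--(S4) hold for $n+1$.

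\medskip
We record three properties of the construction.
\begin{description}
\item[(T1)] $p_n$ moves labels by at most $\eps_n$. It maps $H_{n+1}^i$ into $H_n^i$, and is onto on the vertices of these graphs.
\item[(T2)] The image under $p_n$ of a loop in $W_{n+1}^{i,\pm}$ visits every vertex of $H_n^i$. A fraction at least $1-\eps_n$ of it is occupied by loops from $W_n^{i,+}\cup W_n^{i,-}$.
\item[(T3)] $p_n(P_{n+1})$ extends $P_n$ by a path in $H_n^0$ that visits every vertex of $H_n^0$.
\end{description}

We make all choices, other than those of the free loops in Step 3, by a fixed rule that depends only on what has been built so far. A complete sequence of choices of free loops is called a \emph{branch}.

Fix a branch. By (T3), the projections to $G_n$ of $P_n,P_{n+1},\dots$ are initial segments of an infinite path $\xi^n$, and $p_n\xi^{n+1}=\xi^n$. By (T1), the labels $\ell(\xi^n_t)$ converge for each $t$. Since $\delta_n\to0$, the limits form the orbit of a point $x$, and
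\begin{equation}\label{eq-trace}
d(f^tx,\ell(\xi_t^n))\le2\eps_n\qquad(t,n\ge0).
\end{equation}
In particular, $d(x,x_0)\le2\eps_0$, so $x\in U$.

\subsection{Proof of Proposition \ref{prop-main}}

We first check the required properties for the point $x$ of an arbitrary branch, and then estimate the entropy.

\paragraph{The measures.}
Fix $i\ge1$ and put $d_n=\rho(m_n^{i,+},m_n^{i,-})$. By \eqref{eq-near} and $|\lambda^+-\lambda^-|\le1/2$,
\[
d_{n+1}\le d_n/2+4\eps_n,\qquad\rho(m_{n+1}^{i,+},m_n^{i,+})\le d_n+2\eps_n.
\]
Hence $\sum d_n<\infty$, and the two sequences $m_n^{i,\pm}$ converge to a common limit $\mu_i$. It is invariant, because $\rho(f_*m,m)\le\delta_n$ for the empirical measure $m$ of any loop in $G_n$. By (S2), $\int\varphi\,d\mu_i=a_i$.

\paragraph{The supports and the $\omega$-limit set.}
A \emph{thread} is a sequence of vertices $w_n\in G_n$ with $p_nw_{n+1}=w_n$. Its labels converge to a point within $2\eps_n$ of $\ell(w_n)$. For $i\in I$, let $\Lambda_i$ be the set of limits of threads with $w_n\in H_n^i$ for all $n$. This set is compact, and $\Lambda_i\subseteq\Lambda_j$ for $i\preceq j$. By (T1), every vertex of $H_n^i$ lies on such a thread. So $\Lambda_i$ is within Hausdorff distance $2\eps_n$ of $\ell(H_n^i)$. We show that these are the sets named in (P3).

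By (T1) and (T3), the path $\xi^n$ stays in $H_n^0$ from time $T_n$ on, and visits each of its vertices infinitely often. By \eqref{eq-trace}, $\omega_f(x)$ is within Hausdorff distance $2\eps_n$ of $\ell(H_n^0)$. Therefore $\omega_f(x)=\Lambda_0$.

Let $i\ge1$. Since $m_n^{i,+}$ is carried by $\ell(H_n^i)$, we have $S_{\mu_i}\subseteq\Lambda_i$. Since $\sum\eps_n\le1/4$, iterating (T2) gives the following fact.
\begin{description}
\item[(T4)] For $n'\ge n$, at least $3/4$ of the projection to $G_n$ of a loop in $W_{n'}^{i,+}$ is occupied by loops from $W_n^{i,+}\cup W_n^{i,-}$.
\end{description}
Let $w$ be a vertex of $H_n^i$ and $n'>n$. By (T4) at level $n+1$ and by (T2), a fraction at least $3/(4L_{n+1})$ of any loop in $W_{n'}^{i,+}$ projects to $w$. Letting $n'\to\infty$, we see that $\mu_i$ gives positive mass to the closed $2\eps_n$-ball about $\ell(w)$. So each point of $\Lambda_i$ is within $4\eps_n$ of $S_{\mu_i}$ for every $n$, and $S_{\mu_i}=\Lambda_i$.

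\paragraph{Proof of (P3), and recurrence.}
On each petal of $G_0$, mark the vertex that follows $o$ with the color of the petal. Give all other vertices the mark $\circ$. For a mark $c$, let $Y_c$ be the set of points whose orbit is $2\eps_0$-close to an infinite path of $G_0$ starting at a vertex marked $c$. These sets are compact. They are pairwise disjoint by Lemma \ref{lem-rose}(b) and (c), since $4\eps_0\le\eps^*$.

Suppose that a thread $(w_n)$ has limit $z$ and that $w_0$ is marked $c$. Then $z\in Y_c$. To see this, take an infinite path in $G_n$ from $w_n$ for each $n$. The labels of these paths converge, position by position, to the orbit of $z$. A subsequence of their projections to $G_0$ converges to a path from $w_0$, which is $2\eps_0$-close to that orbit. It follows that
\begin{equation}\label{eq-colors}
\Lambda_j\cap Y_i\ne\emptyset\iff i\preceq j\quad(i,j\in I),\qquad\Lambda_0\cap Y_*=\emptyset.
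\end{equation}
It also follows that every orbit in $\Lambda_0$ meets some $Y_c$ with $c\in I$.

A point of $\Lambda_i\cap Y_i$ lies in no $\Lambda_j$ with $i\not\preceq j$. If $\Lambda_i\cap\Lambda_j$ is nonempty, it contains an orbit and so meets some $Y_c$ with $c\in I$. Then $c\preceq i$ and $c\preceq j$, so $i$ and $j$ are comparable. This proves (P3).

In the recurrent version $G_n=H_n^0$, so the thread $(\xi_0^n)$ shows that $x\in\Lambda_0=\omega_f(x)$. In the nonrecurrent version $fx\in Y_*$. Then $fx\notin\omega_f(x)$ by \eqref{eq-colors}, and $x$ is not recurrent.

\paragraph{Proof of (P1).}
Let $\mathcal M=\{\mu_q:q\in\Delta\}$, a compact convex subset of $M(f,\Lambda_0)$. For $n\ge1$, let $\beta_n$ be the largest distance from $\mathcal M$ of the empirical measure of a strand of $H_n^0$. We claim that $\beta_n\to0$. For the loops and links this follows from $m_n^{i,\pm}\to\mu_i$. For the strand $P''P'$ of $H_{n+1}^0$, \eqref{eq-round} and \eqref{eq-long} show that free loops of stage $n$ occupy all but a fraction $2\eps_n$ of its projection to $G_n$. This proves the claim.

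A path in $H_n^0$ is a concatenation of strands, apart from two ends of bounded length. By \eqref{eq-trace}, for all large $t$ and all $s\ge T_n$, the measure $\E_t(f^sx)$ is within $\beta_n+3\eps_n$ of $\mathcal M$. By continuity, the same holds for $\E_t(y)$ with $y\in\omega_f(x)$. Taking generic points $y$ and letting $n\to\infty$, we find that every ergodic measure on $\omega_f(x)$ lies in $\mathcal M$. Hence $M(f,\omega_f(x))=\mathcal M$.

It remains to show that no $\mu_i$ is a convex combination of the others. A vertex of $H_n^i$ that projects to a vertex marked $i$ lies on a thread, so its label is within $2\eps_n$ of $Y_i$. Thus (T4) at level $0$ gives $\mu_i(Y_i)\ge3/(4L_0)$. On the other hand, the set $Y=\bigcup_{c\in I}Y_c$ satisfies $f^tY\subseteq Y_\circ$ for $0<t<L_0$. So $Y$ has mass at most $1/L_0$ for every invariant measure. Hence $\mu_j(Y_i)\le1/(4L_0)$ for $j\ne i$. The $\mu_i$ are therefore $k$ distinct extreme points of $\mathcal M$, which proves (P1).

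\paragraph{Proof of (P2).}
Let $n\ge2$ and $T_n\le t<T_{n+1}$. Consider the rounds of stages $n-1$ and $n$ that are completed by time $t$. By \eqref{eq-long}, they miss at most $\eps_nT_n$ of the times before $T_n$. Of the times in $[T_n,t)$, they miss either part of one round, of length at most $R_n\le\eps_nT_n$, or part of the last continuation in Step 3, of length at most $\eps_{n+1}t$. Hence
\begin{equation}\label{eq-cover}
\text{these rounds occupy at least $(1-2\eps_n)t$ of the times in $[0,t)$.}
\end{equation}
Each of them has length at most $\eps_{n-1}t$.

Suppose that one of them begins at time $s$. By \eqref{eq-round}, \eqref{eq-trace} and $m_n^{i,+}\to\mu_i$, the empirical measure of the orbit of $x$ during this round is within $o(1)$ of $\mu_{\tau(s)}$, uniformly as $t\to\infty$. Fix $\theta\in(0,1)$. The rounds with $s<\theta t$ have total length at most $\theta t+o(t)$. For the others, $|\tau(s)-\tau(t)|=o(1)$ by \eqref{eq-slow}. Since $\theta$ is arbitrary, $\rho(\E_t(x),\mu_{\tau(t)})\to0$. This gives (P2).

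\paragraph{The entropy.}
Choose the free loops one after another, each uniformly from the set that is available at that moment. This defines a probability measure $\mathbb P$ on the branches.

Suppose that the points of two different branches lie in one ball $B_t(y,\eps_0)$. By \eqref{eq-trace}, their paths in $G_0$ are $6\eps_0$-close on $[0,t)$. Consider the first choice at which the branches differ. It is made at the same time and from the same set $W_n^{i,+}$ in both. By (S2), the two chosen loops project to different concatenations of petals, and these are $\eps^*$-separated. Since $6\eps_0\le\eps^*$, these loops are not completed by time $t$.

So all branches whose points lie in $B_t(y,\eps_0)$ agree on the free loops completed by time $t$. By \eqref{eq-round} and \eqref{eq-cover}, these loops have total length at least $(1-2\eps_{n-1})t$, where $T_n\le t<T_{n+1}$ along one such branch. Since $|W_j^{i,+}|>e^{hL_j}$ for all $j$, the branches in question lie in a cylinder of measure at most $\exp(-h(1-2\eps_{n-1})t)$.

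Each $T_n$ takes only finitely many values, so $n\to\infty$ as $t\to\infty$, uniformly over the branches. Given $h''<h$, the last bound is therefore at most $e^{-h''t}$ for all large $t$. Any cover of the constructed points by balls $B_{t_j}(y_j,\eps_0)$ with large $t_j$ thus satisfies $\sum_je^{-h''t_j}\ge1$. So these points form a set of entropy at least $h$. \qed

\section{Proof of Main Theorems}\label{sec-proof}

\subsection{Proof of Theorem \ref{thm-A}}

\paragraph{Proof of (I).}
Let $x\in\Cl(\alpha)\cap\Ek$, and let $S_1,\dots,S_k$ be the supports of the ergodic measures on $\omega_f(x)$. We use Lemma \ref{lem-omega} throughout. If $x\in QR$, then $\alpha_3=1$.

Let $r$ be the number of indices $i$ with $S_i\subseteq\omega_{\overline d}(x)$. Every measure in $V_f(x)$ is a convex combination of the corresponding $r$ ergodic measures. Hence
\begin{equation}\label{eq-r}
k\ge r+1-\alpha_4,\qquad\text{and}\qquad r\ge2\ \text{ if }x\in IR.
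\end{equation}

Suppose $\alpha_1=0$. The nonempty invariant set $\omega_{B_*}(x)=\bigcap_iS_i$ carries an ergodic measure, so it equals one of the $S_i$. The sets $\omega_{B_*}(x)$, $\omega_{\underline d}(x)$, $\omega_{\overline d}(x)$ take $3-\alpha_2-\alpha_3$ distinct values. If $r\le2$, the $r$ supports are nested, and each of the three sets is one of them. So $r\ge3-\alpha_2-\alpha_3$, and this is trivially true for $r\ge3$ as well. Now \eqref{eq-r} gives $k\ge\kappa(\alpha)$. If $x\in IR$ and $\alpha_2=\alpha_3=1$, it gives $k\ge\kappa(\alpha)+1$.

Suppose $\alpha_1=1$. Then $k\ge2$. If $k=2$, then $S_1\cap S_2=\emptyset$. So $S_1\cup S_2$ is not internally chain transitive and differs from $\omega_f(x)$, that is, $\alpha_5=0$. If also $x\in IR$, then $\alpha_4=1$ by \eqref{eq-r}. In all cases, $x\in Z$ implies $k\ge k_Z(\alpha)$. \qed

\begin{Lem}\label{lem-pattern}
If $k\ge k_Z(\alpha)$, there are a tree preorder and a nonempty compact connected set $K\subseteq\Delta$ such that every point with (P1)--(P3) lies in $Z$ and has the digits $\alpha_1,\dots,\alpha_5$. The set $K$ is a single point exactly when $Z=QR$.
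\end{Lem}

\begin{proof}
Put $\Lambda(q)=\bigcup_{q_i>0}\Lambda_i$. By Lemma \ref{lem-omega}, the sets $\omega_{B_*}(x)$, $\omega_{\underline d}(x)$, $\omega_{\overline d}(x)$, $\omega_{B^*}(x)$, $\omega_f(x)$ of such a point are
\[
\bigcap_{i\ge1}\Lambda_i,\qquad\bigcap_{q\in K}\Lambda(q),\qquad\bigcup_{q\in K}\Lambda(q),\qquad\bigcup_{i\ge1}\Lambda_i,\qquad\Lambda_0.
\]
The point is in $QR$ exactly when $K$ is a single point. Adding an index equivalent to $1$, whose coordinate vanishes on $K$, changes none of the relations between these sets. So we may assume $k=k_Z(\alpha)$.

We describe the preorder on $\{1,\dots,k\}$. If $\alpha_5=0$, the index $0$ is put strictly above all the others. If $\alpha_5=1$, the preorder will have a greatest element, and $0$ is made equivalent to it. By (P3), this gives the right fifth digit. Let $e_1,\dots,e_k$ be the vertices of $\Delta$.

Suppose $\alpha_1=0$. Take the strict chain $1\prec2\prec\dots\prec\kappa(\alpha)$, and the segment $K=[e_i,e_j]$ with $i=2-\alpha_2$ and $j=3-\alpha_2-\alpha_3$. The first four sets are $\Lambda_1,\Lambda_i,\Lambda_j,\Lambda_{\kappa(\alpha)}$, as required. This settles $Z=QR$, and also $Z=IR$ when $\alpha_3=0$. Let $Z=IR$ and $\alpha_3=1$. If $\alpha_2=0$, use $K=[e_2,\frac12(e_1+e_2)]$ instead. If $\alpha_2=1$, add an index $1'$ equivalent to $1$ and use $K=[e_1,e_{1'}]$.

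Suppose $\alpha_1=1$. Then $k\in\{2,3\}$, and $k=3$ if $\alpha_5=1$. Make $1$ and $2$ incomparable, and if $k=3$ put $3$ strictly above both. The first set is then empty. Let $J=\{1,\dots,k\}$ if $\alpha_4=1$, and $J=\{1,\dots,k-1\}$ if $\alpha_4=0$. Let $b$ be the barycenter of $\{e_i:i\in J\}$. If $Z=QR$, then $(\alpha_2,\alpha_3)=(0,1)$, and we take $K=\{b\}$. If $Z=IR$, then $\{1,2\}\subseteq J$, and we take
\[
K=\begin{cases}[b,\frac12(b+e_1)]&\text{if }(\alpha_2,\alpha_3)=(0,1),\\ [b,e_1]&\text{if }(\alpha_2,\alpha_3)=(0,0),\\ [e_1,b]\cup[b,e_2]&\text{if }(\alpha_2,\alpha_3)=(1,0).\end{cases}
\]
The second set is then $\Lambda(b)$, $\Lambda_1$ or $\emptyset$, respectively. The third set is always $\Lambda(b)$, and by (P3) it equals the fourth exactly when $\alpha_4=1$.
\end{proof}

\paragraph{Proof of (II).}
Let $0<h<\htop(f)$, and take an ergodic measure $\nu$ with $h_\nu>h$. Apply the trivial case of Proposition \ref{prop-main} with $C=S_\nu$, $U=X$, $\nu_i^\pm=\nu$ and the data of Lemma \ref{lem-pattern}. Use the recurrent points if $\alpha_6=1$ and the nonrecurrent points if $\alpha_6=0$. This gives $\htop(\Cl(\alpha)\cap\Ek\cap Z)\ge h$, and $h$ was arbitrary. \qed

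\subsection{Proof of Theorem \ref{thm-B}}

By transitivity we may take $C=X$ in Proposition \ref{prop-main}, together with any nonempty open $U$. In each part we use the data of Lemma \ref{lem-pattern}, and choose recurrence according to $\alpha_6$. Part (I) then follows exactly as above.

For (II), let $0<h<\htop(f)$ and $h_\nu>h$. Mixing $\nu$ with a small amount of another measure gives two measures $\nu^\pm$ of entropy greater than $h$ with $\int\varphi\,d\nu^-<\int\varphi\,d\nu^+$. Take $K$ for $Z=IR$, so that some coordinate $q_j$ is nonconstant on $K$. Choose $a\ne a'$ strictly between the two integrals. Put $a_j=a'$, and $a_i=a$ for $i\ne j$. Then $\int\varphi\,d\mu_q=a+(a'-a)q_j$ is nonconstant on $K$. So the points given by Proposition \ref{prop-main}, with $\nu_i^\pm=\nu^\pm$, lie in $I_\varphi(f)$.

For (III), the upper bound is Lemma \ref{lem-Bowen}. Since $a\in\Int L_\varphi$, a measure of positive entropy occurs with positive weight in some convex combination with integral $a$. Hence $t_a>0$. Let $0<h<t_a$, and choose $\nu$ with $h_\nu>h$ and $\int\varphi\,d\nu=a$. Mix $\nu$ with small amounts of measures whose integrals lie below and above $a$. This gives $\nu^\pm$ of entropy greater than $h$ with $\int\varphi\,d\nu^-<a<\int\varphi\,d\nu^+$. Apply Proposition \ref{prop-main} with $\nu_i^\pm=\nu^\pm$ and all $a_i=a$. By (P1) and (P2), the resulting points lie in $R_\varphi(a)$. \qed

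\subsection{Expansive case: Proof of Theorem \ref{thm-C}(I)}

Let $0<h<h'<\htop(f)$. By Theorem \ref{thm-A}, it is enough to find a subsystem of entropy greater than $h$ that is conjugate to a subshift of finite type. The first step is a metric form of Bertrand's observation \cite{Ber} that a subshift with specification has a synchronizing word.

Choose $\eps>0$ such that $10\eps$ is an expansive constant and, for infinitely many $n$, there are $(n,10\eps)$-separated sets with at least $e^{h'n}$ points. Let $M$ be a gap for $\eps$. Cover $X$ by finitely many closed sets $Q$ with $\diam f^tQ\le\eps$ for $0\le t\le M$. Let $F_Q$ be the set of pairs $(y,z)$ for which some $w\in Q$ satisfies
\[
d(f^{-t}w,f^{-t}y)\le\eps,\qquad d(f^{M+t}w,f^tz)\le\eps\qquad(t\ge0).
\]
These sets are closed, and they cover $X\times X$ by specification and compactness. So some $F_Q$ contains a product of balls $B(y_*,2\eta)\times B(z_*,2\eta)$ with $0<\eta\le\eps$. Fix this $Q$ and a point $q\in Q$.

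By expansiveness there is $n_0$ such that
\begin{equation}\label{eq-exp}
d(f^ty,f^ty')\le10\eps\text{ for all }|t|\le n_0\quad\Longrightarrow\quad d(y,y')<\eta.
\end{equation}
Specification at scale $\eta$ gives an integer $n\ge n_0$ and an $(n,8\eps)$-separated set $E\subseteq B(z_*,\eta)\cap f^{-n}B(y_*,\eta)$ with $|E|>e^{hL}$, where $L=n+M$. To each $z\in E$ attach the block $(z,\dots,f^{n-1}z,q,\dots,f^{M-1}q)$.

Let $z_0,z_1,\dots\in E$ and $t_r=rL+n$. Starting with $w_0=z_0$, we define points $w_r$ such that $d(f^{rL+t}w_r,f^tz_r)\le\eps$ for all $t\ge0$. Given $w_r$, \eqref{eq-exp} yields $d(f^{t_r}w_r,f^nz_r)<\eta$, so $(f^{t_r}w_r,z_{r+1})\in F_Q$. This provides $w_{r+1}$. Its orbit lies in $Q$ at time $t_r$, and is $\eps$-close to the orbit of $w_r$ at all times $t\le t_r$.

For $r\le R$, the orbits of $w_R$ and $w_r$ are $2\eps$-close at all times $t\le t_r$. This follows by downward induction on $r$: if it holds for $r+1$, then \eqref{eq-exp} shows that the orbits of $w_R$ and $w_{r+1}$ are $\eps$-close at all times $t\le t_r$. Consequently, on $[0,t_R)$ the orbit of $w_R$ is $3\eps$-close to the concatenation of the blocks of $z_0,z_1,\dots$.

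By compactness and expansiveness, every two-sided concatenation of blocks is $3\eps$-close to exactly one orbit. This defines a continuous map $\pi:E^{\Z}\to X$ with $\pi\circ\sigma=f^L\circ\pi$, where $\sigma$ is the shift. It is injective, since $E$ is $(n,8\eps)$-separated.

The invariant set $\Lambda=\bigcup_{t=0}^{L-1}f^t\pi(E^{\Z})$ has entropy greater than $h$. It is a finite union of closed zero-dimensional sets, hence zero-dimensional. By expansiveness it is conjugate to a subshift. It is also a factor of the shift of finite type defined by $|E|$ cycles of length $L$ with a common vertex. So it is an irreducible sofic shift. The entropy of a sofic shift is the supremum of the entropies of its subshifts of finite type \cite{Mar}, which completes the proof. \qed

\subsection{Non-expansive case: Proof of Theorem \ref{thm-C}(II)}

Let $F_N\subseteq\{0,1\}^{\Z}$ be the subshift in which any two symbols $1$ are at distance greater than $N$. It has infinitely many periodic orbits, and $\htop(F_N)\to0$ as $N\to\infty$. In this subsection, all systems are homeomorphisms of zero-dimensional compact metric spaces.

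\begin{Lem}\label{lem-ext}
Let $(Y,g)$ have specification, let $B\subseteq Y$ be clopen and let $\eta>0$. There is an extension $(Y',g')$ of $(Y,g)$, with specification and $\htop(g')\le\htop(g)+\eta$, that has the following property. If $y'\in Y'$ lies above $y\in B$ and $\{t\ge0:g^ty\in B\}$ is not syndetic, then $\omega_{g'}(y')$ factors onto some $F_N$.
\end{Lem}

\begin{proof}
Choose $N_0,N_1,\dots$ with $\sum_m\htop(F_{N_m})<\eta$. Let $c^m=c_0^mc_1^m\cdots$ be a one-sided sequence allowed in $F_{N_m}$ that begins with $N_m$ zeros and contains every word of $F_{N_m}$. For $m\ge1$, let $r_m$ be the prefix of $c^0$ of length $m$.

We add coordinates $z^0,z^1,\dots$. After each visit to $B$, the coordinate $z^m$ has to spell out $c^m$, until the word $r_m$ appears in $z^0$. Precisely, let $y\in Y$, $z^0\in F_{N_0}$ and $m\ge1$. Call $t\in\Z$ \emph{$m$-forced} if there is a last time $s\le t$ with $g^sy\in B$, and $r_m$ is not a subword of $z_s^0\cdots z_t^0$. The \emph{forced value} at $t$ is then $c^m_{t-s}$. Let
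\[
Y'\subseteq Y\times\prod_{m\ge0}F_{N_m}
\]
consist of the points $(y,z^0,z^1,\dots)$ such that each $z^m$, $m\ge1$, takes the forced value at all $m$-forced times. This set is closed and invariant under $g'=g\times\sigma\times\sigma\times\cdots$, and the entropy bound holds.

A forced $1$ is always preceded by $N_m$ forced zeros. So every pair $(y,z^0)$ extends to a point of $Y'$, by writing $0$ at all unforced times. In particular, $Y'$ projects onto $Y$.

Let $y'=(y,z^0,z^1,\dots)$ be as in the statement. If every $r_m$ occurs in $z_0^0z_1^0\cdots$, then $\omega_\sigma(z^0)=F_{N_0}$. If some $r_m$ does not occur, then every $t\ge0$ is $m$-forced. As the visits to $B$ are not syndetic, $z_0^mz_1^m\cdots$ then contains arbitrarily long prefixes of $c^m$, and $\omega_\sigma(z^m)=F_{N_m}$. In both cases a coordinate projection is the required factor map.

It remains to prove specification. Fix $M\ge1$, and fix $\eps>0$ so small that no point of $B$ is within $\eps$ of $Y\setminus B$. Let points $(y_j,z_j^0,z_j^1,\dots)\in Y'$ and intervals $[a_j,b_j]$ be given, with gaps that are large in terms of $M$ and $\eps$. It suffices to find $(y,z^0,z^1,\dots)\in Y'$ such that, on each $[a_j,b_j]$, the orbits of $y$ and $y_j$ are $\eps$-close and $z^m=z_j^m$ for all $m\le M$.

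Put $N=\max_{m\le M}N_m$ and $I_j=[a_j-N,b_j+N]$. Let $J_j$ be the union of $I_j$ with two consecutive windows of length $M+2N$ immediately to its left. By specification of $g$, choose $y$ whose orbit is $\eps$-close to that of $y_j$ on each $J_j$. Then $y$ and $y_j$ visit $B$ at the same times in $J_j$.

Let $z^0$ equal $z_j^0$ on each $J_j$ and $0$ elsewhere. Then, for each $j$, overwrite one of the two windows with the word $0^Nr_M0^N$. Use the earlier window if $y$ visits $B$ during the later one, and use the later window otherwise. The resulting sequence $z^0$ lies in $F_{N_0}$.

Let $1\le m\le M$, and let $t\in I_j$ be $m$-forced for $(y,z^0)$, with last visit $s$. The overwritten window contains $r_m$, so it is not contained in $[s,t]$. By the choice of the window, $s$ does not lie in it either. Hence $s$ comes after this window, and $[s,t]$ lies in the unchanged part of $J_j$. So $t$ is also $m$-forced for $(y_j,z_j^0)$, with the same value.

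For $1\le m\le M$, let $z^m$ equal $z_j^m$ on each $[a_j,b_j]$. Elsewhere let it take the forced value if there is one, and $0$ if not. By the last paragraph, $z^m$ respects all forced values, and $z^m\le z_j^m$ on $I_j$. Suppose that two symbols $1$ of $z^m$ are at distance at most $N_m$. If one of them lies in some $[a_j,b_j]$, then both lie in $I_j$, contrary to $z_j^m\in F_{N_m}$. Otherwise both are forced, which is impossible too. So $z^m\in F_{N_m}$. For $m>M$, take the forced values and $0$ elsewhere. This is the required point.
\end{proof}

Let $Y_0$ be the full shift on two symbols. Obtain $Y_{n+1}$ from $Y_n$ by Lemma \ref{lem-ext}, with $\eta=2^{-n-1}$ and a clopen set $B_n\subseteq Y_n$. Each $Y_l$ has only countably many clopen subsets. So we can arrange that, for every $l$ and every clopen subset of $Y_l$, its preimage in some $Y_n$ with $n\ge l$ is $B_n$.

Let $(X,f)$ be the inverse limit. Then $\log2\le\htop(f)\le\log2+1$. The projections $X\to Y_n$ are onto and the diameters of their fibers tend to zero uniformly, so $f$ has specification.

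Let $x\notin AP(f)$. Then $x$ has a neighborhood to which its return times are not syndetic, and we may take it to be the preimage of some $B_n$. By Lemma \ref{lem-ext}, $\omega_f(x)$ factors onto some $F_N$. The preimages of the periodic orbits of $F_N$ contain infinitely many disjoint minimal sets. By Lemma \ref{lem-omega}, $\omega_{B_*}(x)=\emptyset$. \qed

\section{Appendix: Proof of Lemma \ref{lem-rose}}

A \emph{$\delta$-word} is a sequence $(z_0,\dots,z_{n-1})$ such that $z_0=x_0$ and $(z_0,\dots,z_{n-1},x_0)$ is a $\delta$-chain. Concatenations of $\delta$-words are $\delta$-words. Fix $h'$ with $h<h'<\min_jh_{\nu_j}$.

\paragraph{Step 1: separated words.}
We claim that there is $s>0$ with the following property. For every $\delta>0$ there are arbitrarily large $n$ and sets $E_1,\dots,E_r$ of $\delta$-words of length $n$ such that, for each $j$, the words of $E_j$ are pairwise $s$-separated, their $\varphi$-averages are within $\gamma/2$ of $\int\varphi\,d\nu_j$, and $|E_j|>e^{h'n}$.

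First let $\lambda$ be an ergodic measure on $C$ and $b<b'<h_\lambda$. Take $s$ from Lemma \ref{lem-PS}, applied to $f|_C$ and $b'$. Given $\delta$, fix a finite $\delta/2$-dense subset of $C$. For each of its points $y$, fix $\delta/2$-chains from $x_0$ to $y$ and from $y$ to $x_0$. Every orbit segment in $C$ is completed to a $\delta$-word by two of these finitely many chains. Apply this to the long separated segments of Lemma \ref{lem-PS}, and keep those that use the most frequent pair of chains. We obtain more than $e^{bl}$ pairwise $s$-separated $\delta$-words of one length $l$, with $\varphi$-averages within $\gamma/4$ of $\int\varphi\,d\lambda$.

By ergodic decomposition, for each $j$ there is a finite rational convex combination $\sum_ic_i\lambda_i$ of ergodic measures on $C$, with entropy greater than $h'$ and with $\varphi$-integral within $\gamma/4$ of that of $\nu_j$. Choose $b_i<h_{\lambda_i}$ with $\sum c_ib_i>h'$, and apply the last paragraph to each pair $\lambda_i,b_i$. Let $s$ be the least of the finitely many constants that arise. It does not depend on $\delta$. Concatenate the resulting words so that those of $\lambda_i$ occupy a fraction $c_i$ of the length, in fixed positions. Finally, pass to repeated concatenations to make the $r$ lengths equal and large. This proves the claim.

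\paragraph{Step 2: the constant $\eps^*$.}
There is $c>0$ such that
\begin{equation}\label{eq-rigid}
\max_{z\in C}d(z,f^tz)>c\qquad\text{for all }t\ge1.
\end{equation}
This is the standard fact that rigidity forces zero entropy. If \eqref{eq-rigid} failed for every $c$, some sequence $f^{t_l}$ with $t_l\ge1$ would converge uniformly to the identity on $C$. Then $\psi\circ f^{t_l}\to\psi$ in $L^2(\nu_1)$ for every $\psi\in L^2(\nu_1)$. For every finite partition $\mathcal P$ we would get $h_{\nu_1}(f,\mathcal P)\le H_{\nu_1}(\mathcal P\,|\,f^{-t_l}\mathcal P)\to0$, contrary to $h_{\nu_1}>0$. Put $\eps^*=\min\{s/2,c\}$.

\paragraph{Step 3: the petals.}
Given $\delta$, take the sets $E_j$ for a large $n$ and fix a word $w\in E_1$. Delete from each $E_j$ the words that are $\eps^*$-close to a subword of $ww$ of length $n$. There are at most $n$ such subwords, and $2\eps^*\le s$, so each $E_j$ loses at most $n$ words. Since $n$ is large, we still have $|E_j|>\max\{e^{hn},r\}$. Call the remaining words \emph{data words}, and choose distinct data words $g_1,\dots,g_r\in E_1$.

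By \eqref{eq-rigid} and chain transitivity, there is a $\delta$-word $u$ with the following property: for each $0<t<n$, some two entries of $u$ that are $t$ places apart are at distance greater than $\eps^*$. Choose $R$ with $Rn\ge|u|+2n$. For a large $N$, consider the words
\[
w^R\,g_j\,u\,e_1e_2\cdots e_N,\qquad e_1,\dots,e_N\in E_j,
\]
of length $L=(R+1+N)n+|u|$. For fixed $j$ they have at most $(N+1)^{|E_j|}$ different empirical measures. Let $A_j$ be a largest subfamily with a common empirical measure. Form one cycle for each word of each $A_j$, labeled by its entries, and identify the initial vertices of all cycles to a vertex $o$. This is a $\delta$-graph.

Property (a) holds when $N$ is large. Two petals from different families are $s$-separated at the place of $g_j$, and two petals from one family are $s$-separated at the place of some $e_l$. This gives (b).

For (c), let $\xi$ and $\xi'$ be $\eps^*$-close infinite paths, and let $\xi$ visit $o$ at a time $t\ge2L$. On $[t,t+Rn)$ the path $\xi$ reads $w^R$. So this interval contains no complete data word $g_j$ or $e_l$ of $\xi'$. Consecutive data words of $\xi'$ are either adjacent, or separated by $u$, or separated by $w^R$. An interval that contains no complete data word lies in one of these gaps, enlarged by $n-1$ places on each side. Since $Rn\ge|u|+2n$, the gap is $w^R$. Hence $\xi'$ visits $o$ at a time $t'$ with $|t-t'|<n$.

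Both paths then read $u$, with an offset of $|t-t'|$ places. By the choice of $u$, this offset is zero. Each path visits $o$ exactly once every $L$ steps, so (c) follows. \qed

\begin{thebibliography}{99}

\bibitem{Ber} A. Bertrand, \emph{Specification, synchronisation, average length}, in: Coding Theory and Applications, Lecture Notes in Comput. Sci. 311, Springer, 1988, 86--95.

\bibitem{Bow} R. Bowen, \emph{Topological entropy for noncompact sets}, Trans. Amer. Math. Soc. 184 (1973), 125--136.

\bibitem{DHLT} Y. Dong, X. Hou, W. Lin and X. Tian, \emph{Different statistical behaviors of orbits}, arXiv:1701.01910 (revised version).

\bibitem{DT} Y. Dong and X. Tian, \emph{Different statistical future of dynamical orbits over expanding or hyperbolic systems (II): nonempty syndetic center}, arXiv:1803.06796.

\bibitem{FKOT} M. Fory\'s-Krawiec, J. Kupka, P. Oprocha and X. Tian, \emph{On entropy of $\Phi$-irregular and $\Phi$-level sets in maps with the shadowing property}, arXiv:1909.08463.

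\bibitem{GM} C. Good and J. Meddaugh, \emph{Shifts of finite type as fundamental objects in the theory of shadowing}, Invent. Math. 220 (2020), 715--736.

\bibitem{Gri} C. Grillenberger, \emph{Constructions of strictly ergodic systems I. Given entropy}, Z. Wahrsch. Verw. Gebiete 25 (1973), 323--334.

\bibitem{HSZ} M. W. Hirsch, H. L. Smith and X.-Q. Zhao, \emph{Chain transitivity, attractivity, and strong repellors for semidynamical systems}, J. Dynam. Differential Equations 13 (2001), 107--131.

\bibitem{HLTYZ} X. Hou, W. Lin, X. Tian, Y. Yuan and X. Zhao, \emph{Conditional entropy realization and approximation by uniquely ergodic measures}, arXiv:2606.28771.

\bibitem{HTW} Y. Huang, X. Tian and X. Wang, \emph{Transitively-saturated property, Banach recurrence and Lyapunov regularity}, arXiv:1610.02166.

\bibitem{JT} Y. Jiang and X. Tian, \emph{Existence and distributional chaos of points that are recurrent but not Banach recurrent}, arXiv:1911.01564.

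\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.

\bibitem{LO} J. Li and P. Oprocha, \emph{Properties of invariant measures in dynamical systems with the shadowing property}, Ergodic Theory Dynam. Systems 38 (2018), 2257--2294.

\bibitem{Mar} B. Marcus, \emph{Sofic systems and encoding data}, IEEE Trans. Inform. Theory 31 (1985), 366--377.

\bibitem{PS05} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity 18 (2005), 237--261.

\bibitem{PS07} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems 27 (2007), 929--956.

\bibitem{PP} S. Yu. Pilyugin and O. B. Plamenevskaya, \emph{Shadowing is generic}, Topology Appl. 97 (1999), 253--266.

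\bibitem{Wal} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{Yano} K. Yano, \emph{A remark on the topological entropy of homeomorphisms}, Invent. Math. 59 (1980), 215--220.

\end{thebibliography}

\end{document}
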